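\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\head}[1]{\medskip\noindent{\bfseries #1}}

\title{A short proof of hardness for Hitting Set in VC-dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann, Kozma, Moran, and Narayanaswamy proved that Hitting Set and Set Cover are $W[1]$-hard on set systems whose VC-dimension and dual VC-dimension are both $2$. They also proved that an algorithm with running time $f(k)\cdot|X|^{o(k/\log k)}$ for these instances would refute the Exponential Time Hypothesis.

We give a short proof of the full theorem. We start from the same subgraph problem, but our elements are just the vertices and edges of the padded host graph, and there are only two types of sets. Correctness follows by counting, and each dimension bound takes a few lines.

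A variant of the construction shows that Hitting Set is $W[1]$-hard even if every three elements realize at most six patterns. This answers a question of the same authors.
\end{abstract}

\section{Introduction}

A \emph{set system} $\Ff=(X,\Cc)$ consists of a finite set $X$ of elements and a family $\Cc$ of subsets of $X$. In the \emph{Hitting Set} problem we are given $\Ff$ and an integer $k$, and we look for at most $k$ elements that together meet every set of $\Cc$. In \emph{Set Cover} we look for at most $k$ sets of $\Cc$ whose union is $X$. The parameter is always $k$.

A set $A\subseteq X$ is \emph{shattered} if each of its subsets has the form $R\cap A$ with $R\in\Cc$. The \emph{VC-dimension} $VC(\Ff)$ is the maximum size of a shattered set.

\head{Dual VC-dimension.}
The \emph{dual} $\Ff^T$ has the members of $\Cc$ as its elements, and it has the set $\{R\in\Cc\mid x\in R\}$ for each $x\in X$. Hitting Set on $\Ff$ is the same problem as Set Cover on $\Ff^T$. We call $VC(\Ff^T)$ the \emph{dual VC-dimension} of $\Ff$.

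\head{Hitting Set and VC-dimension.}
Hitting Set is $W[2]$-hard in general~\cite{FG}. Bounded VC-dimension makes it easier to approximate~\cite{BG}, so one might hope that very small VC-dimension makes it fixed-parameter tractable. Bringmann, Kozma, Moran, and Narayanaswamy~\cite{BKMN} settled this question, which they attribute to King. The problem is in P if either dimension is $1$, and their main theorem shows that the next case is hard. We write ETH for the Exponential Time Hypothesis.

\begin{theorem}[\cite{BKMN}]\label{thm1}
On set systems $\Ff=(X,\Cc)$ with $VC(\Ff)=VC(\Ff^T)=2$, both Hitting Set and Set Cover are $W[1]$-hard. Unless ETH fails, neither can be solved on these systems in time $f(k)\cdot|X|^{o(k/\log k)}$, for any function $f$.
\end{theorem}

\head{Our results.}
Our main contribution is a simpler proof of Theorem~\ref{thm1}, given in \S\,\ref{sec:hard}. Like the original, it is a reduction from Partitioned Subgraph Isomorphism, and the hardness of that problem is the only result it uses.

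The reduction in~\cite{BKMN} stores each chosen vertex and edge in several ordered copies. Five types of sets keep the copies consistent, compare edges with their endpoints, and match the two orientations of each edge. The dimensions are then bounded by passing to an auxiliary set system and analyzing how its sets meet the copies.

We encode the choice of a vertex by \emph{a set that is missed}. A cycle with $2m+1$ vertices has $2m+1$ arcs of $m$ consecutive vertices. Two vertices always miss at least one arc, and any arc can be made the only one they miss. We add edges of the host graph to each arc, so that missing an arc forces the choice of an edge at the corresponding vertex. This needs no copies, no order or orientation on the edges, and no auxiliary system. Each edge lies in just three sets, which reduces both dimension bounds to facts about arcs.

The same idea gives a further result. Following~\cite{BKMN}, call $\Ff$ a \emph{$(3,\beta)$-system} if $|\{R\cap A\mid R\in\Cc\}|\le\beta$ for all $A\subseteq X$ with $|A|\le3$. The $(3,7)$-systems are exactly those of VC-dimension at most $2$. Bringmann et al.\ showed that Hitting Set is in P on $(3,5)$-systems and NP-hard on $(3,6)$-systems, and asked whether it is fixed-parameter tractable on the latter. We answer this in \S\,\ref{sec:36}, which is not needed for Theorem~\ref{thm1}.

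\begin{theorem}\label{thm2}
Hitting Set is $W[1]$-hard on $(3,6)$-systems of dual VC-dimension at most $2$. Unless ETH fails, it cannot be solved on these systems in time $f(k)\cdot|X|^{o(k/\log k)}$, for any function $f$.
\end{theorem}

\noindent\emph{Note.}
Lin and Zheng~\cite{LZ} report that a refutation of ETH has recently been announced. We make no use of this. Our reductions take polynomial time and increase the parameter only linearly, so they transfer lower bounds from Partitioned Subgraph Isomorphism regardless of the hypothesis behind those bounds.

\head{Open questions.}
Our reductions do not decide whether Hitting Set is $W[2]$-hard in bounded VC-dimension, which is also asked in~\cite{BKMN}. Nor do they cover the case where $\Ff$ and $\Ff^T$ are both $(3,6)$-systems.

\head{Related work.}
The closest work is~\cite{BKMN}. We know of no other proof of Theorem~\ref{thm1}, and of no earlier proof of Theorem~\ref{thm2}. From~\cite{BKMN} we take the source problem, and the method of bounding both dimensions by excluding a pattern with at least two ones. Arcs of equal length also occur there, as the sets that keep the copies consistent.

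Selecting vertices and edges separately and then checking incidence is a standard technique, see Fellows et al.~\cite{FHRV}. The property of the cycle that we use is familiar from the theory of partitionable graphs~\cite{BHT,Chv}: deleting any vertex from a cycle of length $rm+1$ leaves $r$ disjoint arcs of length $m$. Pairs of vertices that dominate all but one of many targets also underlie the \emph{double-ladders} in the work of Cheng, Mock, and Rossmanith~\cite{CMR} on Dominating Set. For parameterized inapproximability in larger VC-dimension, see~\cite{KSSU,LZ}.

\head{Notation.}
We write $[t]=\{1,\dots,t\}$. The \emph{pattern} of a set on a tuple of elements is the $0/1$ string recording which of them it contains. Dually, the pattern of an element on a tuple of sets records which of them contain it. A tuple is shattered exactly when all patterns occur on it.

\section{Hardness in VC-dimension $2$}\label{sec:hard}

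\begin{thmone}[restated]
On set systems $\Ff=(X,\Cc)$ with $VC(\Ff)=VC(\Ff^T)=2$, both Hitting Set and Set Cover are $W[1]$-hard. Unless ETH fails, neither can be solved on these systems in time $f(k)\cdot|X|^{o(k/\log k)}$, for any function $f$.
\end{thmone}

An instance of \emph{Partitioned Subgraph Isomorphism} consists of a graph $H=([t],F)$ with $q\ge1$ edges, and a graph $G=(V,E)$ whose $n$ vertices are partitioned into non-empty classes $V_1,\dots,V_t$. A \emph{solution} is a choice of vertices $u_i\in V_i$ with $u_iu_j\in E$ for all $ij\in F$. Deciding whether a solution exists is $W[1]$-hard with parameter $q$, since for complete $H$ this is Multicolored Clique~\cite{FHRV}. Marx~\cite{Marx} proved that an algorithm with running time $f(q)\cdot n^{o(q/\log q)}$, for any function $f$, would refute ETH.

Delete the isolated vertices of $H$ together with their classes, so that $t\le2q$. Let $E_{ij}=E_{ji}$ be the set of edges between $V_i$ and $V_j$, and keep only the edges of $G$ that lie in some $E_{ij}$ with $ij\in F$. Let $E(u,j)$ be the set of edges joining the vertex $u$ to $V_j$.

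\subsection{Construction of $\Ff$}

Put $k=2t+q$ and $m=n+k$. Add isolated vertices to $G$ until each class has $2m+1$ vertices. This does not change the solutions. Arrange each class in a cyclic order, and write $u+s$ for the vertex $s$ steps after $u$. The \emph{arc} of $u$ is
\[
I_u=\{u+1,\dots,u+m\}.
\]
The elements of $\Ff$ are $X=V\cup E$, and its sets are
\begin{align*}
&E_{ij} &&\text{for } ij\in F,\\
&S_{u,j}=I_u\cup E(u,j) &&\text{for } i\in[t],\ u\in V_i, \text{ and each neighbor $j$ of $i$ in $H$}.
\end{align*}
Two facts are immediate from the definition.
\begin{itemize}
\item[(V)] A vertex $x$ lies in exactly $m$ arcs, namely $I_{x-m},\dots,I_{x-1}$.
\item[(E)] An edge $uv$ with $u\in V_i$ and $v\in V_j$ lies in exactly three sets, namely $S_{u,j}$, $E_{ij}$, and $S_{v,i}$.
\end{itemize}

We claim that a solution exists if and only if $\Ff$ has a hitting set of size at most $k$.

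Given a solution, pick the $2t$ vertices $u_i$ and $u_i-m$, and the $q$ edges $u_iu_j$ with $ij\in F$. By (V), the two vertices picked in $V_i$ hit every arc of $V_i$ except $I_{u_i}$. The remaining sets are the $E_{ij}$ and the $S_{u_i,j}$, and they are hit by the edges $u_iu_j$.

Conversely, let $Z$ be a hitting set with $|Z|\le k$. Fix $i$ and a neighbor $j$ of $i$. Of the $2m+1$ sets $S_{u,j}$ with $u\in V_i$, a vertex of $V_i$ hits $m$, and any other element hits at most one. If $Z$ had at most one vertex in $V_i$, it would hit at most $m+k<2m+1$ of them. So $Z$ has at least two vertices in each $V_i$. It also has an edge in each $E_{ij}$. As $k=2t+q$, it has \emph{exactly} two vertices in each $V_i$ and \emph{exactly} one edge in each $E_{ij}$.

The two vertices in $V_i$ hit at most $2m$ arcs, so we can choose $u_i\in V_i$ with $Z\cap I_{u_i}=\emptyset$. For $ij\in F$, the single edge of $Z\cap E_{ij}$ must then hit both $S_{u_i,j}$ and $S_{u_j,i}$. Hence this edge is $u_iu_j$, and $u_1,\dots,u_t$ is a solution. This proves the claim.

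The construction takes polynomial time, $|X|$ and $|\Cc|$ are polynomial in $n$, and $q\le k\le5q$. Thus both the $W[1]$-hardness and the running time lower bound carry over to Hitting Set on $\Ff$, and to Set Cover on $\Ff^T$. It remains to compute the two dimensions.

\subsection{VC-dimension $2$}

Suppose that three elements are shattered. Each of them lies in at least four sets, so by (E) they are all vertices. The pattern $111$ places them in a common arc $I\subseteq V_i$. Call them $a,b,c$ in their order along $I$. An arc containing $a$ and $c$ but not $b$ would have to go around the other side of the cycle, and so contain all $m+1$ vertices of $V_i\setminus I$. Arcs have only $m$ vertices, so the pattern $101$ is missing, a contradiction.

For $ij\in F$ and $u\in V_i$, the sets $S_{u-1,j}$, $S_{u-m,j}$, $S_{u,j}$, $E_{ij}$ have the patterns $11$, $10$, $01$, $00$ on $(u,u+1)$. Hence $VC(\Ff)=2$.

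\subsection{Dual VC-dimension $2$}\label{sec:dual}

Suppose that three sets are shattered. Then they have a common element $x$. If $x$ is an edge $uv$, they are the three sets listed in (E). Since $S_{u,j}\cap S_{v,i}=\{uv\}\subseteq E_{ij}$, the pattern $101$ is missing.

If $x$ is a vertex, then by (V) their arcs are intervals of equal length in the sequence of distinct vertices $x-m+1,\dots,x+m-1$. Order the three sets by the left ends of their arcs, breaking ties arbitrarily. The middle arc contains the intersection of the outer two. By (E), the outer two sets share no edge, as their arcs lie in the same class. So $101$ is missing again, and both cases give a contradiction.

For $ij\in F$ and $u\in V_i$, the vertices $u+2$, $u+1$, $u+m+1$, $u$ have the patterns $11$, $10$, $01$, $00$ on $(S_{u,j},S_{u+1,j})$. Hence $VC(\Ff^T)=2$, and Theorem~\ref{thm1} is proved. \qed

\section{Hardness on $(3,6)$-systems}\label{sec:36}

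\begin{thmtwo}[restated]
Hitting Set is $W[1]$-hard on $(3,6)$-systems of dual VC-dimension at most $2$. Unless ETH fails, it cannot be solved on these systems in time $f(k)\cdot|X|^{o(k/\log k)}$, for any function $f$.
\end{thmtwo}

To get from seven patterns down to six, we lengthen the cycles and drop the sets $E_{ij}$. A weighted count takes over the role of these sets.

Start with an instance $G,H$ prepared as at the beginning of \S\,\ref{sec:hard}. Add three vertices to $H$, each adjacent to all other vertices of $H$. Add three corresponding classes to $G$, each consisting of one vertex adjacent to all other vertices of $G$. The answer is unchanged, and $H$ now has $q+3t+3\le10q$ edges. Every vertex $i$ of $H$ now has degree $d_i\ge3$. From here on, all notation refers to this new instance.

\subsection{Construction of $\Ff'$}

Put $k=t+7q$ and $m=n+k$. Pad each class with isolated vertices to size $3m+1$, and order it cyclically. For each of the $2q$ \emph{ordered} pairs $(i,j)$ with $ij\in F$, take a new copy $Y_{ij}$ of $V_i$. We call $Y_{ij}$ a \emph{cycle} and its members \emph{points}. For $u\in V_i$, the arc $I_{u,j}\subseteq Y_{ij}$ is the copy of $\{u+1,\dots,u+m\}$.

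The elements of $\Ff'$ are the points, the vertices of $G$, and the edges of $G$. Each cycle $Y_{ij}$ contributes the sets
\[
A_{u,j}=I_{u,j}\cup\{u\}\quad\text{and}\quad B_{u,j}=I_{u,j}\cup E(u,j)\qquad\text{for } u\in V_i .
\]
Every point lies in $m$ arcs, and every edge lies in exactly two sets. A vertex or an edge lies in at most one set of any given cycle.

Given a solution, pick the $t$ vertices $u_i$, the $q$ edges $u_iu_j$ with $ij\in F$, and the copies of $u_i$, $u_i-m$, $u_i-2m$ in each $Y_{ij}$. These are $k$ elements. The three points in $Y_{ij}$ hit all its arcs except $I_{u_i,j}$. The sets $A_{u_i,j}$ and $B_{u_i,j}$ are hit by $u_i$ and $u_iu_j$, respectively.

Conversely, let $Z$ be a hitting set with $|Z|\le k$. For each ordered pair $(i,j)$ with $ij\in F$, define
\[
w_{ij}=|Z\cap Y_{ij}|+\frac{|Z\cap V_i|}{d_i}+\frac{|Z\cap E_{ij}|}{2}
\qquad\text{and}\qquad
b_{ij}=3+\frac1{d_i}+\frac12 .
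\]
Summing over these pairs gives $\sum w_{ij}=|Z|\le k=\sum b_{ij}$.

Every cycle contains at least three points of $Z$. Otherwise at least $m+1$ of its arcs are missed, and the corresponding sets $A_{u,j}$ force more than $k$ vertices into $Z$. If $|Z\cap Y_{ij}|\ge4$, then $w_{ij}\ge4>b_{ij}$, because $d_i\ge3$. If $|Z\cap Y_{ij}|=3$, then some arc $I_{u,j}$ is missed, so
\begin{equation}\label{eq:inc}
Z \text{ contains a vertex } u\in V_i \text{ and an edge of } E(u,j),
\end{equation}
and $w_{ij}\ge b_{ij}$.

Comparing the sums shows that $w_{ij}=b_{ij}$ for all pairs. So every cycle contains exactly three points of $Z$, and \eqref{eq:inc} holds for all pairs. Moreover, $Z$ has exactly one vertex $u_i$ in each $V_i$ and exactly one edge in each $E_{ij}$. By \eqref{eq:inc} for $(i,j)$ and $(j,i)$, this edge is $u_iu_j$. Thus $u_1,\dots,u_t$ is a solution.

The construction takes polynomial time and $k=\Theta(q)$, so both hardness statements carry over. It remains to check that $\Ff'$ belongs to the stated class.

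\subsection{At most six patterns}

Consider three distinct elements $a,b,c$. If some two of them lie in no common set, then two of the eight patterns are missing and we are done. So assume that every two share a set. In particular, all points among them belong to one cycle $Y$. There are three cases.

(1) \emph{All three are points.} As an arc slides once around $Y$, each of $a,b,c$ enters it once and leaves it once. The arcs of $Y$ therefore give at most six patterns. One of these is $000$, since three points lie in at most $3m$ of the $3m+1$ arcs. The sets of the other cycles give only $000$.

(2) \emph{Exactly two are points}, say $a$ and $b$. At most four patterns end in $0$. At most one set of $Y$ contains $c$, and every other set containing $c$ gives $001$. So at most two patterns end in $1$.

(3) \emph{At least two are not points}, say $a$ and $b$. A set of type $A$ has only one element that is not a point. So $a$ and $b$ share a set of type $B$, and both are edges. Each lies in two sets, one of which is shared, so at most three sets meet $\{a,b\}$. All other sets give $000$ or $001$, for a total of at most five patterns.

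Hence $\Ff'$ is a $(3,6)$-system.

\subsection{Dual VC-dimension at most $2$}

Suppose that three sets are shattered. Then any two of them share at least two elements. Sets of different cycles share at most one element: they share no point, a set of type $A$ has only one further element, and distinct sets $B_{u,j}$ and $B_{v,j'}$ can share no edge other than $uv$. So the three sets belong to one cycle, and any two of them share only points.

In particular, their three arcs have a common point. As in \S\,\ref{sec:dual}, the middle arc contains the intersection of the outer two, so the pattern $101$ is missing. This contradiction completes the proof of Theorem~\ref{thm2}. \qed

\end{document}
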